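\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\abs}{Abs}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The absolute order on the general linear group]{Shellability of the absolute order on the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topology of the absolute order on the general linear group $\GL_n(\K)$ is determined. It is proved that, over every field, all closed intervals of this poset are shellable and the poset itself is homotopy Cohen-Macaulay. The whole poset is shown to be shellable when $\K$ has at least three elements. This settles two questions of Huang, Lewis and Reiner. Their third question, on the order ideal generated by the Singer cycles of $\GL_n(\F_q)$, is answered affirmatively for every $n$ and all sufficiently large $q$. The M\"obius number of the absolute order on $\GL_n(\F_q)$ is also computed.
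\end{abstract}

\maketitle

\section{Introduction and results}
\label{intro}
A group generated by reflections is partially ordered in a natural way by its shortest reflection factorizations. Let $G$ be such a group, with identity $e$, and let $\ell(g)$ be the least number of reflections with product $g$. The \emph{absolute order} $\abs(G)$ is defined by
\[ h\preceq g \quad\text{if and only if}\quad \ell(h)+\ell(h^{-1}g)=\ell(g). \]
If $G$ is a finite Coxeter group and $c$ is a Coxeter element, then the interval $[e,c]$ is the lattice of noncrossing partitions of $G$; see \cite{Ar} for an account of this subject. These lattices are shellable, by a theorem of Athanasiadis, Brady and Watt \cite{ABW}. That theorem was extended to well-generated complex reflection groups by M\"uhle \cite{Mu} and, recently, to quasi-Coxeter elements outside types $E_7$ and $E_8$ by Cainelli, Paolini and Zaccaria \cite{CPZ}.

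Reiner and Athanasiadis proposed to study the topology of the entire poset $\abs(G)$ and of the order ideal generated by all Coxeter elements. For the symmetric group $S_n$ and the hyperoctahedral group $B_n$, the following results are due to Athanasiadis and Kallipoliti and to Kallipoliti, respectively.

\begin{theorem}[\cite{AK,Ka}]
\label{old}
The poset $\abs(S_n)$ is homotopy Cohen-Macaulay. In $\abs(B_n)$, all closed intervals are shellable and the Coxeter elements generate a homotopy Cohen-Macaulay order ideal.
\end{theorem}

The present paper is concerned with the general linear group $\GL_n(\K)$ over a field $\K$, in which a \emph{reflection} is an element whose fixed space is a hyperplane. Over a finite field, the role of the Coxeter elements is taken by the \emph{Singer cycles}, the elements of order $q^n-1$ in $\GL_n(\F_q)$; see \cite{LRS}. Huang, Lewis and Reiner \cite{HLR} found a product formula for the number of chains with given ranks in the interval $[e,c]$ below a Singer cycle. Motivated by the results above, they asked the following questions.
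\begin{enumerate}[leftmargin=*, itemsep=2pt]
\item[(a)] Is the interval below a Singer cycle homotopy Cohen-Macaulay, or even shellable?
\item[(b)] Is the absolute order on the whole general linear group homotopy Cohen-Macaulay?
\item[(c)] Is the order ideal generated by the Singer cycles homotopy Cohen-Macaulay?
\end{enumerate}
Our first two theorems answer (a) and (b), with no restriction on the field or on the interval. We assume throughout that $n\ge 2$.

\begin{theorem}
\label{thA}
For every field $\K$, all closed intervals of $\abs(\GL_n(\K))$ are shellable.
\end{theorem}

\begin{theorem}
\label{thB}
The poset $\abs(\GL_n(\K))$ is graded of rank $n$. It is
\begin{enumerate}[leftmargin=*, itemsep=2pt]
\item[\emph{(i)}] shellable, if $\K$ has at least three elements;
\item[\emph{(ii)}] homotopy Cohen-Macaulay for every field $\K$.
\end{enumerate}
In particular, $\abs(\GL_n(\K))\sm\{e\}$ has the homotopy type of a wedge of $(n-1)$-spheres.
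\end{theorem}

Given a nonempty set $\X$ of monic irreducible polynomials of degree $n$ over $\K$, let $\J(\X)$ be the order ideal generated by the elements whose characteristic polynomial lies in $\X$. The ideal in question (c) is obtained when $\X$ is the set of primitive polynomials over $\F_q$.

\begin{theorem}
\label{thC}
\begin{enumerate}[leftmargin=*, itemsep=2pt]
\item[\emph{(i)}] If $\K$ is infinite, then $\J(\X)$ is homotopy Cohen-Macaulay.
\item[\emph{(ii)}] For every $n$ there exists $q_0$ such that the order ideal of $\abs(\GL_n(\F_q))$ generated by the Singer cycles is homotopy Cohen-Macaulay for all $q\ge q_0$.
\end{enumerate}
\end{theorem}

Finally, we count the spheres in Theorem \ref{thB}. We write $N(r,n)=\prod_{i=0}^{r-1}(q^n-q^i)$ for the number of $r\times n$ matrices of rank $r$ over $\F_q$, and $\gamma_s=N(s,s)$ for the order of $\GL_s(\F_q)$.

\begin{theorem}
\label{thD}
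The reduced Euler characteristic of $\abs(\GL_n(\F_q))\sm\{e\}$ is equal to
\[ -\sum_{0\le s\le r\le n}(-1)^s\,q^{\binom s2}\,a_{rs}\,\frac{N(r,n)^2}{N(s,n)}, \]
where the numbers $a_{rs}$ are defined by
\[ \sum_{0\le s\le r}a_{rs}\,x^ru^s=\Biggl(\,\sum_{0\le s\le r}\frac{q^{s(s-1)-r^2}}{\gamma_s}\,x^ru^s\Biggr)^{-1}. \]
\end{theorem}

The proofs start by encoding an element of $\GL_n(\K)$ as a pair of subspaces carrying two perfect pairings. The key step is Proposition \ref{key}. It states that, given at most $|\K|$ bilinear pairings of maximal rank between two vector spaces, the pairs of subspaces on which all of them are perfect form a shellable poset. For a single perfect pairing, the proper part of this poset is the split building, whose sphericity is a theorem of Charney \cite{Ch}. As in \cite{Ch} and \cite{Ab}, we build the poset by adding elements in decreasing order of rank. The general position results of \cite{Ab} need a field whose size grows with the dimension. We avoid this by allowing the two spaces to have different dimensions, so that the number of conditions stays fixed during the induction.

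Two cases are not settled here. We do not know whether $\abs(\GL_n(\F_2))$ is shellable, or whether the restriction on $q$ in Theorem \ref{thC} (ii) is needed. Our proof gives no explicit value for $q_0$.

The sections are arranged as follows. Section \ref{prelim} contains the topological tools and the description of the absolute order by pairings. Theorems \ref{thA} and \ref{thB} (i) are proved in Section \ref{shell}, and Theorems \ref{thB} (ii) and \ref{thC} in Section \ref{cm}. Section \ref{enum} gives the proof of Theorem \ref{thD}. The group $\GL_3(\F_2)$ requires a separate argument, which is deferred to the Appendix.

\section{Preliminaries}
\label{prelim}

\subsection{Posets and simplicial complexes}
Our posets may be infinite, but their chains have bounded length. For an element $y$ of a poset $P$, the symbols $P_{\ge y}$, $P_{>y}$ and $P_{<y}$ denote the evident subposets. If $P$ has a minimum element $\hat 0$, then we set $\bar P=P\sm\{\hat 0\}$. The \emph{order complex} $\Delta(P)$ is the simplicial complex of chains of $P$, and topological terms applied to $P$ refer to $\Delta(P)$. By convention, every space is $(-2)$-connected and every nonempty space is $(-1)$-connected.

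A pure $d$-dimensional simplicial complex is \emph{shellable} if its facets can be well-ordered so that each facet after the first meets the union of the earlier ones in a pure complex of dimension $d-1$; see \cite{Bj1} for the infinite case. We call $P$ \emph{shellable of rank $r$} if $\Delta(P)$ is pure of dimension $r$ and shellable. Shellability is preserved by joins, and by adding or removing a cone point. A complex is \emph{homotopy Cohen-Macaulay} if the link $L$ of every face, including the empty face, is $(\dim L-1)$-connected. Shellable complexes have this property.

We use the following standard facts, for which we refer to \cite{Bj2}. The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected. Order-preserving maps $f,f'$ with $f\le f'$ are homotopic. Finally, suppose that to each nonempty face $\sigma$ of a complex a subspace $C(\sigma)$ of some space is assigned, in a way which preserves inclusions. A map is \emph{carried} by $C$ if it sends each $\sigma$ into $C(\sigma)$. The \emph{carrier lemma} states that such a map exists if each $C(\sigma)$ is $(\dim\sigma-1)$-connected, and that any two such maps are homotopic if each $C(\sigma)$ is contractible.

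\begin{lemma}
\label{attach}
Let $P$ be a poset with a minimum element, let $\rho:P\to\{0,1,\dots,r\}$ be strictly increasing and let $I$ be a nonempty order ideal of $P$. Assume that $I\cap P_{<y}$ is shellable of rank $\rho(y)-1$ for every $y\in P\sm I$.
\begin{enumerate}[leftmargin=*, itemsep=2pt]
\item[\emph{(i)}] If $I$ is shellable of rank $r$ and $P_{\ge y}$ is shellable of rank $r-\rho(y)$ for every $y\in P\sm I$, then $P$ is shellable of rank $r$.
\item[\emph{(ii)}] If $P_{>y}$ is $(r-\rho(y)-2)$-connected for every $y\in P\sm I$, then every map from a sphere of dimension at most $r-2$ to $\bar P$ is homotopic to a map into $\bar I$. In particular, if $\bar I$ is $(r-2)$-connected, then so is $\bar P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Well-order $P\sm I$ so that $\rho$ is weakly decreasing, and add its elements to $I$ one at a time. When $y$ is added, a cone with apex $y$ is attached along
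\[ L_y=\Delta(I\cap P_{<y})*\Delta(P_{>y}). \]
In (i), the complex $L_y$ is shellable of dimension $r-1$. Listing the new facets in the order given by a shelling of $L_y$ extends the shelling constructed so far. In (ii), the complex obtained from $L_y$ by deleting $\hat 0$ is the join of a $(\rho(y)-3)$-connected and an $(r-\rho(y)-2)$-connected complex, so it is $(r-3)$-connected. Coning it off amounts, up to homotopy, to attaching cells of dimension at least $r-1$.
\end{proof}

\subsection{The absolute order on $\GL(V)$}
Let $V$ be a vector space of dimension $n$ over $\K$. We write $A^\perp$ for the annihilator of a subspace $A$ of $V$ or of $V^*$, and $\eps(v,\varphi)=\varphi(v)$ for the evaluation pairing on $V\times V^*$. By a theorem of Dieudonn\'e \cite{Di} (see also \cite{HLR}), we have $\ell(g)=\rk(g-1)$ for $g\in\GL(V)$. Therefore
\begin{equation}
\label{order}
h\preceq g \quad\text{if and only if}\quad \rk(g-1)=\rk(h-1)+\rk(g-h).
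\end{equation}

A bilinear pairing on a product $U\times U'$ of finite-dimensional spaces is called \emph{full} if its rank is $\min(\dim U,\dim U')$, and \emph{perfect} if in addition $\dim U=\dim U'$. A \emph{block} is a triple $(A,A',\beta)$, where $A\subseteq V$ and $A'\subseteq V^*$ are subspaces and $\beta$ is a bilinear pairing on $A\times A'$. It \emph{contains} the blocks obtained by restricting $\beta$ to products of subspaces of $A$ and $A'$. We call the block \emph{full} (respectively, \emph{perfect}) if both $\beta$ and $\beta+\eps$ are full (respectively, perfect) on $A\times A'$.

To $g\in\GL(V)$ we associate the block $(A_g,A'_g,\beta_g)$ given by
\[ A_g=\im(g-1),\qquad A'_g=\ker(g-1)^\perp,\qquad \beta_g\bigl((g-1)x,\varphi\bigr)=\varphi(x). \]
This is a linear version of Wall's parametrization of isometries \cite{Wa}; compare \cite{BW}. A related description of intervals, by direct sum decompositions, is given in \cite{HLR}.

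\begin{lemma}
\label{code}
\begin{enumerate}[leftmargin=*, itemsep=2pt]
\item[\emph{(i)}] The map $g\mapsto(A_g,A'_g,\beta_g)$ is an isomorphism from $\abs(\GL(V))$ to the poset of perfect blocks, ordered by containment.
\item[\emph{(ii)}] We have $\ell(gh)=\ell(g)+\ell(h)$ if and only if $A_g\cap A_h=0$ and $A'_g\cap A'_h=0$. In this case, $A_{gh}=A_g\oplus A_h$ and $A'_{gh}=A'_g\oplus A'_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For endomorphisms $Y,Z$ of $V$, the sum $Y+Z$ factors as $V\to\im Y\oplus\im Z\to V$. Hence $\rk(Y+Z)=\rk Y+\rk Z$ holds if and only if $\ker Y+\ker Z=V$ and $\im Y\cap\im Z=0$. In that case, $\im(Y+Z)=\im Y\oplus\im Z$ and $\ker(Y+Z)=\ker Y\cap\ker Z$. Applied to $g-h^{-1}=(g-1)+(1-h^{-1})$, this gives the criterion in (ii). The rest of (ii) follows by comparing dimensions in $A_{gh}\subseteq A_g+A_h$ and $A'_{gh}\subseteq A'_g+A'_h$.

A perfect pairing $\beta$ on $A\times A'$ determines an endomorphism $X$, with image $A$ and kernel $A'^\perp$, by the rule $\beta(Xx,\varphi)=\varphi(x)$ for $\varphi\in A'$. Every endomorphism arises exactly once in this way. Set $g=1+X$. Since $(\beta+\eps)(Xx,\varphi)=\varphi(gx)$, the pairing $\beta+\eps$ is perfect if and only if $g$ induces an injective map on $V/\ker X$, that is, if and only if $g$ is invertible. Thus the map in (i) is a bijection.

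Now let $X=g-1$ and $Y=h-1$. If $h\preceq g$, then $A_h\subseteq A_g$ and $A'_h\subseteq A'_g$ by (\ref{order}) and the first paragraph. Moreover, if $Xx\in A_h$, then $(X-Y)x$ lies in $\im Y\cap\im(X-Y)=0$, so that $Xx=Yx$. Hence $\beta_h$ is a restriction of $\beta_g$. Conversely, assume that $\beta_h$ is a restriction of $\beta_g$. For $x\in X^{-1}(A_h)$ and $\varphi\in A'_h$ we have $\beta_h(Xx,\varphi)=\varphi(x)=\beta_h(Yx,\varphi)$. Hence $X-Y$ vanishes on $X^{-1}(A_h)$, which has codimension $\ell(g)-\ell(h)$ in $V$, and (\ref{order}) gives $h\preceq g$.
\end{proof}

From now on we identify the elements of $\GL(V)$ with their blocks.

\section{Shellability}
\label{shell}
Our aim in this section is to prove Theorems \ref{thA} and \ref{thB} (i). Let $\beta_1,\dots,\beta_t$ be finitely many bilinear pairings on $U\times U'$, where $1\le t\le|\K|$. We denote by $Q(U,U')$ the set of pairs of subspaces $y=(A,A')$, with $A\subseteq U$ and $A'\subseteq U'$, on which every $\beta_i$ is perfect. We order this set by inclusion and write $|y|=\dim A$. If $C\subseteq U$ and $C'\subseteq U'$, then $Q(C,C')$ refers to the restricted pairings.

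\begin{propo}
\label{key}
Assume that $\beta_1,\dots,\beta_t$ are full. Then, for every $y\in Q(U,U')$, the poset $Q(U,U')_{\ge y}$ is shellable of rank $\min(\dim U,\dim U')-|y|$.
\end{propo}

\begin{proof}
We use induction on $\dim U+\dim U'-2|y|$. By symmetry, we may assume that $m=\dim U\le\dim U'$. Let $y=(A,A')$. If $|y|=m$, then the poset is a point, so suppose that $|y|<m$.

\smallskip
\noindent{\bf Case 1:} $\dim U'>m$. Let $R_i\subseteq U'$ be the right kernel of $\beta_i$. Then $R_i\ne0$ and $R_i\cap A'=0$. Hence the linear forms on $U'/A'$ which vanish on the image of $R_i$ form a proper subspace of $(U'/A')^*$. A vector space over $\K$ is not the union of $t\le|\K|$ proper subspaces. Therefore there is a hyperplane $H'$ of $U'$ which contains $A'$ and none of the $R_i$. Since $H'+R_i=U'$, each $\beta_i$ is full on $U\times H'$.

Set $P=Q(U,U')_{\ge y}$ and $I=Q(U,H')_{\ge y}$, with $\rho(z)=|z|-|y|$. By induction, $I$ is shellable of rank $m-|y|$. Let $z=(C,C')\in P\sm I$. Then $C'\cap H'$ is a hyperplane of $C'$ and
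\[ I\cap P_{<z}=Q(C,C'\cap H')_{\ge y}. \]
The pairings are perfect on $C\times C'$, so they are full on $C\times(C'\cap H')$. By induction, $I\cap P_{<z}$ is shellable of rank $\rho(z)-1$ and $P_{\ge z}$ is shellable of rank $m-|z|$. Thus Lemma \ref{attach} (i) applies.

\smallskip
\noindent{\bf Case 2:} $\dim U'=m$. Then $(U,U')$ is the maximum of $Q(U,U')_{\ge y}$. Let $P$ be obtained by removing it. Choose any hyperplane $H'\supseteq A'$ of $U'$ and set $I=Q(U,H')_{\ge y}$. The pairings are full on $U\times H'$, so $I$ is shellable of rank $m-1-|y|$. For $z\in P\sm I$, the poset $I\cap P_{<z}$ is as in Case 1, while $P_{\ge z}$ is shellable of rank $m-1-|z|$ by induction. By Lemma \ref{attach} (i), $P$ is shellable of rank $m-1-|y|$. Restoring the maximum completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{code}, the interval $[h,g]$ is isomorphic to $Q(A_g,A'_g)_{\ge(A_h,A'_h)}$, formed with the two perfect pairings $\beta_g$ and $\beta_g+\eps$. Since every field has at least two elements, Proposition \ref{key} applies.
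\end{proof}

\begin{remark}
The bound $t\le|\K|$ is sharp. If $U=\F_q$, $U'=\F_q^2$ and the right kernels of the pairings are the $q+1$ lines of $U'$, then $Q(U,U')$ is a single point.
\end{remark}

To treat the whole poset, we need to know how different intervals overlap. A \emph{wall} of $g$ is an order ideal of the form
\[ \{h\preceq g: A_h\subseteq H\}\qquad\text{or}\qquad\{h\preceq g: A'_h\subseteq H'\}, \]
where $H$ is a hyperplane of $A_g$ and $H'$ is a hyperplane of $A'_g$.

\begin{lemma}
\label{walls}
If $P$ is a union of walls of $g$ and $h\in P$, then $P_{\ge h}$ is shellable of rank $\ell(g)-\ell(h)-1$.
\end{lemma}

\begin{proof}
A single wall is isomorphic to $Q(H,A'_g)$ or $Q(A_g,H')$, so that case follows from Proposition \ref{key}. In general we use downward induction on $\ell(h)$. Choose one of the given walls, say $I$, which contains $h$. For $y\in P_{\ge h}\sm I$, the elements of $I$ below $y$ form a wall of $y$. Hence Lemma \ref{attach} (i) applies to $P_{\ge h}$ and its ideal $I_{\ge h}$.
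\end{proof}

We say that two blocks $(A,A',\beta)$ and $(B,B',\beta')$ \emph{agree} if $\beta$ and $\beta'$ coincide on $(A\cap B)\times(A'\cap B')$.

\begin{lemma}
\label{extend}
Let $|\K|\ge3$. If $h\in\GL(V)$ agrees with a full block $(W,V^*,\beta)$, then some element of length $n$ contains both of them.
\end{lemma}

\begin{proof}
Let $A=A_h$ and $F=\ker(h-1)$, and let $d=\dim F=n-\dim A$. We write $\beta(w,\varphi)=\varphi(Tw)$ and $\beta_h(a,\varphi)=\varphi(\bar Ta)$ for linear maps $T:W\to V$ and $\bar T:A\to V/F$. By hypothesis, the maps $T$, $T+1$, $\bar T$ and $\bar T+1$ are injective, and $T$ lifts $\bar T$ on $A\cap W$. If $W=V$, then we are done by Lemma \ref{code}. Otherwise, it suffices to extend $T$ to one more vector $a$ while keeping these properties.

If $A\subseteq W$, choose any $a\notin W$ and set $E=V$. If $A\not\subseteq W$, choose $a\in A\sm W$ and let $E\subseteq V$ be the coset $\bar Ta$ of $F$. We have to choose $Ta\in E$ outside the affine subspaces $T(W)$ and $(T+1)(W)-a$.

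Neither of these contains $E$. This is clear when $E=V$. In the other case, suppose that $E\subseteq T(W)$. Then $F\subseteq T(W)$, and the space $T(W)/F$, of dimension $\dim W-d$, contains $\bar T((A\cap W)+\K a)$. This is impossible, since the latter has dimension at least $\dim W-d+1$. The same argument applies to $T+1$. As $|\K|\ge3$, the affine space $E$ is not the union of two proper affine subspaces, and the lemma follows.
\end{proof}

For an element $g$ of length $n$ and a subspace $W\subseteq V$, let $S(g,W)$ be the set of all $h\in\GL(V)$ which agree with the restriction of $\beta_g$ to $W\times V^*$. This is an order ideal. It equals $[e,g]$ for $W=V$ and $\abs(\GL(V))$ for $W=0$.

\begin{propo}
\label{filtr}
Let $|\K|\ge3$. For every $h\in S(g,W)$, the poset $S(g,W)_{\ge h}$ is shellable of rank $n-\ell(h)$.
\end{propo}

\begin{proof}
We use downward induction on $\ell(h)+\dim W$, for all $g$ simultaneously. By Lemma \ref{extend}, we may change $g$, without changing $S(g,W)$, so that $h\preceq g$. If $W=V$, then the result is Theorem \ref{thA}. Otherwise, let $W^+$ be a subspace containing $W$ as a hyperplane, and set
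\[ P=S(g,W)_{\ge h},\qquad I=S(g,W^+)_{\ge h}. \]
By induction, $I$ is shellable of rank $n-\ell(h)$ and $P_{\ge y}$ is shellable of rank $n-\ell(y)$ for $y\in P\sm I$. In view of Lemmas \ref{attach} (i) and \ref{walls}, it remains to show that $[e,y]\cap S(g,W^+)$ is a union of walls of $y$.

The pairing $\delta=\beta_y-\beta_g$ vanishes on $(A_y\cap W)\times A'_y$ but not on $(A_y\cap W^+)\times A'_y$. Hence $A_y\cap W^+=(A_y\cap W)\oplus\K c$ for some nonzero vector $c$, and $H'=\{\varphi\in A'_y:\delta(c,\varphi)=0\}$ is a hyperplane of $A'_y$. An element $x\preceq y$ lies in $S(g,W^+)$ if and only if
\[ A'_x\subseteq H'\qquad\text{or}\qquad A_x\cap W^+\subseteq W. \]
The first condition defines a wall of $y$. The second says that $c\notin A_x+(A_y\cap W)$. Equivalently, $A_x$ lies in a hyperplane of $A_y$ which contains $A_y\cap W$ but not $c$. Thus it defines a union of walls.
\end{proof}

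\begin{proof}[Proof of Theorem \ref{thB} (i)]
Elements of length $n$ exist by Lemma \ref{extend}. Take $W=0$ and $h=e$ in Proposition \ref{filtr}.
\end{proof}

\begin{remark}
\begin{enumerate}[leftmargin=*, itemsep=3pt]
\item[(i)] For finite posets, the proof of Lemma \ref{attach} (i), read backwards, is a vertex decomposition in the sense of Provan and Billera \cite{PB}. Thus, over finite fields, ``shellable'' may be replaced by ``vertex decomposable'' throughout this section.
\item[(ii)] Filter the group algebra of $\GL_n(\K)$, over an arbitrary coefficient field, by absolute length. The normalized bar complex of the associated graded algebra splits into summands indexed by group elements. The summand for $g\ne e$ is the reduced chain complex of the open interval $(e,g)$, shifted by two. By Theorem \ref{thA}, its homology is concentrated in degree $\ell(g)$. Hence this graded algebra is Koszul.
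\end{enumerate}
\end{remark}

\section{Cohen-Macaulayness}
\label{cm}
We now turn to Theorems \ref{thB} (ii) and \ref{thC}. Let $P$ be a nonempty order ideal of $\abs(\GL(V))$. Every link in $\Delta(P)$ is either a cone, or a join of open intervals and of one poset $P_{>h}$. Hence, by Theorem \ref{thA}, $P$ is graded of rank $n$ and homotopy Cohen-Macaulay provided that
\begin{equation}
\label{goal}
P_{>h}\ \text{ is $(n-\ell(h)-2)$-connected for every } h\in P.
\end{equation}

\subsection{The field with two elements}
The proof of Lemma \ref{extend} breaks down over $\F_2$, so a different argument is needed. In this subsection $\K=\F_2$. For subspaces $A\subseteq U\subseteq V$ and $A'\subseteq U'\subseteq V^*$, consider the order ideals
\begin{align*}
G(U,U')&=\{g: A_g\subseteq U,\ A'_g\subseteq U'\},\\
G(U,U';A,A')&=\{g\in G(U,U'): A_g\cap A=0,\ A'_g\cap A'=0\}.
\end{align*}
The first of these is a subgroup of $\GL(V)$. By Lemma \ref{code} (ii), the map $g\mapsto y^{-1}g$ gives an isomorphism
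\begin{equation}
\label{upper}
G(U,U';A,A')_{\ge y}\ \cong\ G(U,U';A+A_y,A'+A'_y).
\end{equation}

\begin{lemma}
\label{cone}
For every reflection $t$, the inclusion of $G(V,V^*;A_t,A'_t)\sm\{e\}$ in $\abs(\GL(V))\sm\{e\}$ is null-homotopic.
\end{lemma}

\begin{proof}
On this ideal $\ell(ty)=\ell(y)+1$. Hence the map $y\mapsto ty$ preserves order and satisfies $y\preceq ty\succeq t$.
\end{proof}

\begin{propo}
\label{F2}
Suppose that $\dim U/A=\dim U'/A'=m$ and that $\eps$ has rank at least $\max(m,2)$ on $U\times U'$. Then $G(U,U';A,A')\sm\{e\}$ is $(m-2)$-connected.
\end{propo}

\begin{proof}
We use induction on $m$, for all $V$ simultaneously. There is nothing to prove for $m=0$. The reflections over $\F_2$ are the maps $t(v,\varphi):x\mapsto x+\varphi(x)v$, where $v,\varphi$ are nonzero and $\varphi(v)=0$. If $m=1$ and the poset were empty, then $\eps$ would be identically $1$ on $(U\sm A)\times(U'\sm A')$, and so would have rank one. Thus we may assume that $m\ge2$.

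\smallskip
\noindent{\bf Step 1:} \emph{Reduction to $\abs(\GL_m(\F_2))$.} Two subspaces of codimension at least $m$ are both met trivially by some $m$-dimensional subspace. So there is a complement $U_0$ of $A$ in $U$ with $U_0\cap U'^\perp=0$, and then a complement $U'_0$ of $A'$ in $U'$ with $U'_0\cap U_0^\perp=0$. The pairing $\eps$ is perfect on $U_0\times U'_0$, so $G(U_0,U'_0)\cong\abs(\GL_m(\F_2))$ by Lemma \ref{code}.

We pass from this poset to $G(U,U';A,A')$ through the posets $G(U_0\oplus B,U'_0\oplus B';B,B')$, enlarging $B\subseteq A$ or $B'\subseteq A'$ by one dimension at a time. At each step, the old elements below a new element $y$ form a wall of $y$. The elements above $y$ form an $(m-\ell(y)-2)$-connected poset, by (\ref{upper}) and induction. By Lemmas \ref{walls} and \ref{attach} (ii), each step preserves $(m-2)$-connectivity.

It remains to treat $P=\abs(\GL(V))$ with $V=\F_2^m$. For $m=2$, the complex $\Delta(\bar P)$ is the connected graph $K_{3,2}$. The case $m=3$ is Lemma \ref{GL3}. Suppose that $m\ge4$. Let $\varphi_1,\dots,\varphi_m$ be the coordinate functions, and set $\psi=\varphi_1+\dots+\varphi_m$ and $H=\ker\psi$.

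\smallskip
\noindent{\bf Step 2:} \emph{Let $M$ be the union of the ideals $G(H,H')$ over a family of hyperplanes $H'$ of $V^*$, at least one of which does not contain $\psi$. Then $\bar M$ is $(m-3)$-connected.}

We show, by downward induction on $\ell(y)$, that $M_{>y}$ is $(m-3-\ell(y))$-connected for all $y\in M$. Choose $H'$ in the family with $y\in G(H,H')$, and with $\psi\notin H'$ if $y=e$. The rank of $\eps$ on $H\times H'$ is at least $m-2\ge2$, and it is $m-1$ if $y=e$. Hence, by (\ref{upper}) and induction on $m$, the poset $G(H,H')_{>y}$ is $(m-3-\ell(y))$-connected. For $z\in M\sm G(H,H')$, the elements of $G(H,H')$ below $z$ form a wall of $z$. The claim follows from Lemma \ref{attach} (ii), applied to $M_{\ge y}$.

\smallskip
\noindent{\bf Step 3:} \emph{Conclusion.} Let $I=G(H,V^*)$ and $I_i=\{y\in I:\varphi_i\notin A'_y\}$. Since $A'_y\ne V^*$ for $y\in I$, we have $I=I_1\cup\dots\cup I_m$. A subspace which misses two given vectors lies in a hyperplane which misses both. Moreover, for any $i,j$ some hyperplane misses $\varphi_i,\varphi_j$ and $\psi$. Hence Step 2 applies to $I$ and to each of the ideals $(I_1\cup\dots\cup I_{j-1})\cap I_j$ for $j\ge2$. It follows that $\bar I$ is $(m-3)$-connected and, by the Mayer-Vietoris sequence, that $H_{m-2}(\bar I)$ is generated by the images of the groups $H_{m-2}(\bar I_i)$.

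If $v$ is the $j$th coordinate vector and $j\ne i$, then $v\notin H$ and $\varphi_i(v)=0$. Lemma \ref{cone}, for $t=t(v,\varphi_i)$, shows that $\bar I_i$ is contractible in $\bar P$. So $H_{m-2}(\bar I)\to H_{m-2}(\bar P)$ is the zero map.

On the other hand, Lemma \ref{attach} (ii) applies to $P$ and $I$ with $r=m$, as in Step 1. It shows that $\bar P$ is $(m-3)$-connected, and that every map from an $(m-2)$-sphere to $\bar P$ can be deformed into $\bar I$ and is therefore null-homologous. By the Hurewicz theorem, $\bar P$ is $(m-2)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB} (ii)]
For $|\K|\ge3$, this follows from part (i). For $\K=\F_2$, condition (\ref{goal}) follows from (\ref{upper}) and Proposition \ref{F2}, with $U=V$ and $U'=V^*$.
\end{proof}

\subsection{The ideal generated by the Singer cycles}
Let $\K$ be an infinite field, with algebraic closure $\bar\K$, and write $\J=\J(\X)$. We cannot use Lemma \ref{cone} here, since multiplication by a reflection does not respect the condition on characteristic polynomials. We enlarge blocks by one row or one column at a time instead.

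The \emph{shape} of a block $(A,A',\beta)$ is the pair $(a,a')=(\dim A,\dim A')$. We call a full block \emph{admissible} if $|a-a'|\le1$, $a+a'<2n$ and
\begin{equation}
\label{adm}
\rk(\beta-\lambda\eps)\ \ge\ a+a'-n\qquad\text{for every }\lambda\in\bar\K.
\end{equation}
Given vectors $v\notin A$ and $w\in V$, we extend a block $R=(A,A',\beta)$ to a block $R^+$ on $(A\oplus\K v)\times A'$ by the rule $\beta(v,\varphi)=\varphi(w)$. All statements below have mirror images, obtained by exchanging $V$ and $V^*$.

\begin{lemma}
\label{generic}
Let $R$ be admissible of shape $(a,a')$, where $a\le a'<n$. Then $R^+$ is admissible for all $(v,w)$ outside the zero set of some nonzero polynomial over $\bar\K$.
\end{lemma}

\begin{proof}
If $a=a'$, then $R^+$ is full. If $a=a'-1$, then $R^+$ is full as soon as $w$ and $w+v$ each avoid a certain hyperplane of $V$.

Suppose that (\ref{adm}) fails for $R^+$ at $\lambda$. Then equality holds in (\ref{adm}) for $R$ at $\lambda$, and the linear form which $w-\lambda v$ defines on $A'$ lies in the row space of $\beta-\lambda\eps$. For each such $\lambda$, this confines $(v,w)$ to a subspace of codimension $n-a$. If $n-a\ge2$, then the union of these subspaces over all $\lambda\in\bar\K$ has codimension at least one. If $n-a=1$, then $a=a'=n-1$, and equality in (\ref{adm}) forces $\beta-\lambda\eps$ to be singular. Since $\beta$ is perfect, only finitely many $\lambda$ occur.
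\end{proof}

The next lemma is a matrix completion result of a classical kind; compare \cite{Za}. Its last step is the pole placement theorem of control theory \cite{So}.

\begin{lemma}
\label{complete}
Every admissible block is contained in an element of $\J$ of length $n$. An element of length less than $n$ belongs to $\J$ if and only if it is admissible.
\end{lemma}

\begin{proof}
A block of shape $(n,n-1)$ has the form $(V,u^\perp,\beta)$, where $u\in V$ is nonzero and $\beta(x,\varphi)=\varphi(Tx)$. The endomorphism $T$ is determined up to adding a map $x\mapsto\theta(x)u$, with $\theta\in V^*$. Condition (\ref{adm}) says that no eigenvector of the transpose of $T$ over $\bar\K$ vanishes on $u$. Equivalently, $u$ is a cyclic vector for $T$.

If the characteristic polynomial of $g$ lies in $\X$, then $\beta_g$ corresponds to $T=(g-1)^{-1}$, for which every nonzero vector is cyclic. So (\ref{adm}) holds for the blocks of shape $(n,n-1)$ contained in $g$. It is inherited by smaller blocks, since deleting a row or column lowers the rank by at most one. Thus every element of $\J$ of length less than $n$ is admissible.

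Conversely, by Lemma \ref{generic} and its mirror image, every admissible block is contained in an admissible block of shape $(n,n-1)$ or $(n-1,n)$. By symmetry, we may assume the former. Adding $x\mapsto\theta(x)u$ to $T$ subtracts $\theta(\operatorname{adj}(z-T)u)$ from its characteristic polynomial in the variable $z$. Since $u$ is cyclic, the $n$ coefficients of $\operatorname{adj}(z-T)u$ form a basis of $V$. Hence $T$ can be given any monic characteristic polynomial of degree $n$. We choose it so that $T$ is invertible and the characteristic polynomial of $g=1+T^{-1}$ lies in $\X$.
\end{proof}

For an admissible block $R$, let $C(R)$ be the set of elements of $\J$ which contain $R$ properly. Thus $C(h)=\J_{>h}$ for $h\in\J$ with $\ell(h)<n$.

\begin{propo}
\label{rect}
If $R$ is admissible of shape $(a,a')$ and $k=\min(a,a')$, then $C(R)$ is $(n-k-2)$-connected.
\end{propo}

\begin{proof}
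We use downward induction on $a+a'$. By Lemma \ref{complete}, $C(R)$ is nonempty, which settles the case $k=n-1$. So let $k\le n-2$ and $R=(A,A',\beta)$. By symmetry, we may assume that $a=k$.

We first show that, for $g\in C(R)$ of length $n$, the poset $C(R)_{<g}$ is $(n-k-3)$-connected. Let $T$ be one of the two invertible maps $(g-1)^{-1}$ and $(g-1)^{-1}+1$, which represent $\beta_g$ and $\beta_g+\eps$. For subspaces $B\subseteq V$ and $B'\subseteq V^*$, compare the pairing $\varphi(Tx)$ on $B\times B'$ with the pairing $\varphi(T^{-1}x)$ on $B'^\perp\times B^\perp$. Their left kernels are $B\cap T^{-1}B'^\perp$ and $TB\cap B'^\perp$, which have the same dimension. Since $\dim B-\dim B'=\dim B'^\perp-\dim B^\perp$, one pairing is full if and only if the other is. Thus taking annihilators is an order-reversing bijection from the set of elements of $[e,g]$ containing $R$ to the poset $Q(A'^\perp,A^\perp)$, formed with two full pairings. We remove the element corresponding to $g$ and, if $a=a'$, the one corresponding to $R$. By Proposition \ref{key}, what remains is shellable of rank $n-k-2$, as required.

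Consequently, any map from a sphere of dimension at most $n-k-2$ to $C(R)$ can be deformed into a finite subposet $M$ containing no element of length $n$. By Lemma \ref{generic}, and since $\K$ is infinite, there is a single pair $(v,w)$ for which $R^+$ and all the blocks $x^+$, $x\in M$, are admissible. Note that $x^+$ contains $R^+$, and that $y^+$ contains $x^+$ whenever $x\preceq y$.

To a chain $\sigma$ of $M$ with least element $x$, assign the poset $C(x^+)$. This assignment preserves inclusions. We have $\dim\sigma\le n-1-\ell(x)$, and $C(x^+)$ is $(n-\ell(x)-2)$-connected by induction. The carrier lemma yields a map $f:\Delta(M)\to\Delta(C(R^+))$ carried by this assignment. Both $f$ and the inclusion of $M$ in $C(R)$ send $\sigma$ into the cone $\J_{\ge x}\subseteq C(R)$. Hence they are homotopic in $C(R)$, and our sphere can be deformed into $C(R^+)$.

If $a'=k$, then $R^+$ has shape $(k+1,k)$, and $C(R^+)$ is $(n-k-2)$-connected by induction. If $a'=k+1$, then $R^+$ is a perfect admissible block. It is therefore an element of $C(R)$, by Lemma \ref{complete}, and it lies below all of $C(R^+)$. In both cases the sphere is contractible in $C(R)$.
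\end{proof}

To pass to finite fields we use a standard compactness argument. Fix a nonprincipal ultrafilter on $\mathbb N$, to which the words ``almost all'' will refer. The \emph{ultraproduct} of simplicial complexes $\Delta_j$ has the ultraproduct of their vertex sets as its vertex set. A finite set of vertices is a face if it is represented by a face of $\Delta_j$ for almost all $j$.

\begin{lemma}
\label{ultra}
If the ultraproduct of the complexes $\Delta_j$ is $d$-connected, then $\Delta_j$ is $d$-connected for almost all $j$.
\end{lemma}

\begin{proof}
The statement is clear for $d<0$. Let $S$ be a finite triangulated sphere of dimension at most $d$. Enumerate the finite triangulated balls $B_1,B_2,\dots$ which have $S$ as their boundary and as a full subcomplex. We claim that there is an $N$ such that, for almost all $j$, every simplicial map $S\to\Delta_j$ extends simplicially to one of $B_1,\dots,B_N$.

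If not, choose $f_j:S\to\Delta_j$ so as to maximize $\min(j,i)$, where $i\le\infty$ is the least index such that $f_j$ extends to $B_i$. Then, for each $i$, almost no $f_j$ extends to $B_i$. The $f_j$ thus define a simplicial map from $S$ to the ultraproduct which extends to no $B_i$. This contradicts the hypothesis and relative simplicial approximation.

Now extend the inclusion of the $d$-skeleton of $\Delta_j$ over the cone on that skeleton, one dimension at a time, using the fillings given by the claim. Only finitely many triangulated spheres occur at each stage, independently of $j$. So the construction succeeds for almost all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Part (i) follows from (\ref{goal}), Lemma \ref{complete} and Proposition \ref{rect}.

Suppose that (ii) fails for some $n$. By (\ref{goal}), there are prime powers $q_j\to\infty$ and elements $h_j$ of the corresponding Singer ideals, all of the same length $k$, such that the part of the ideal strictly above $h_j$ is not $(n-k-2)$-connected. The ultraproduct $\K$ of the fields $\F_{q_j}$ is infinite. By \L o\'s's theorem, the ultraproduct $\X$ of the sets of primitive polynomials of degree $n$ is a nonempty set of irreducible polynomials over $\K$. Since the absolute order is defined by the rank condition (\ref{order}), the ultraproduct of our posets is $\J(\X)_{>h}$, where $h$ is the class of $(h_j)$. This poset is $(n-k-2)$-connected, contradicting Lemma \ref{ultra}.
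\end{proof}

\section{Enumerative combinatorics of $\abs(\GL_n(\F_q))$}
\label{enum}
We prove Theorem \ref{thD} by counting chains with the finite Fourier transform. Let $\omega$ be a nontrivial additive character of $\F_q$.

\begin{lemma}
\label{gauss}
Let $Y$ be an $n\times r$ matrix of rank $s$, where $r\le n$. Then
\[ \sum_D\omega(\tr YD)=(-1)^s\,q^{\binom s2}\,\frac{N(r,n)}{N(s,n)}, \]
where $D$ ranges over the $r\times n$ matrices of rank $r$.
\end{lemma}

\begin{proof}
After a change of bases, $\tr YD=d_{11}+\dots+d_{ss}$. The last $r-s$ rows of $D$ contribute the factor $N(r,n)/N(s,n)$, so we may assume that $r=s$. Call the sum $S(s,n)$, and let $s\ge1$. The sum over the last row, which must avoid the span of the others, gives the factor $-q^{s-1}$ if the other rows all have $s$th entry zero, and vanishes otherwise. Hence $S(s,n)=-q^{s-1}S(s-1,n-1)$, and the result follows.
\end{proof}

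\begin{proof}[Proof of Theorem \ref{thD}]
Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a composition of $r\le n$. Let $f_\alpha$ be the number of chains $e=g_0\prec g_1\prec\dots\prec g_m$ with $\ell(g_i)-\ell(g_{i-1})=\alpha_i$. We can write $g_{i-1}^{-1}g_i=1+C_iD_i$, where $C_i$ is $n\times\alpha_i$ and $D_i$ is $\alpha_i\times n$, in exactly $\gamma_{\alpha_i}$ ways. Let $C$ be the $n\times r$ matrix with column blocks $C_i$ and $D$ the $r\times n$ matrix with row blocks $D_i$. By Lemma \ref{code} (ii), these data define a chain if and only if $C$ and $D$ have rank $r$ and each $1+C_iD_i$, or equivalently each $1+D_iC_i$, is invertible.

There are $N(r,n)$ choices for $C$, all equivalent under change of basis. Taking the columns of $C$ to be the first $r$ coordinate vectors, we obtain
\begin{equation}
\label{count}
f_\alpha=\frac{N(r,n)}{\gamma_{\alpha_1}\cdots\gamma_{\alpha_m}}\ \sum_D\ \prod_{i=1}^m F(D_{ii}).
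\end{equation}
Here $D$ ranges over the matrices of rank $r$, the $D_{ii}$ are its diagonal blocks of sizes $\alpha_i$, and $F(Z)$ is $1$ if $1+Z$ is invertible and $0$ otherwise.

On $a\times a$ matrices, expand $F(Z)=\sum_Y\hat F(Y)\,\omega(\tr YZ)$. For $Y$ of rank $s$, Lemma \ref{gauss} gives
\[ \hat F(Y)=q^{-a^2}\,\omega(\tr Y)\,(-1)^s\,q^{\binom s2}\,\frac{\gamma_a}{N(s,a)}. \]
Writing such a $Y$ as the product of an $a\times s$ and an $s\times a$ matrix and using the lemma again, we find that the sum of $\omega(\tr Y)$ over all $Y$ of rank $s$ is $(-1)^sq^{\binom s2}N(s,a)/\gamma_s$. Therefore
\[ \frac1{\gamma_a}\sum_Y\hat F(Y)\,u^{\rk Y}=\theta_a(u),\qquad\text{where}\quad\theta_a(u)=\sum_{s=0}^a\frac{q^{s(s-1)-a^2}}{\gamma_s}\,u^s. \]

We insert the expansion of $F$ into (\ref{count}) and apply Lemma \ref{gauss} to the resulting block diagonal matrices $Y$, whose rank is the sum of the ranks of their blocks. This yields
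\[ f_\alpha=\sum_{s=0}^r(-1)^s\,q^{\binom s2}\,\frac{N(r,n)^2}{N(s,n)}\ [u^s]\,\theta_{\alpha_1}(u)\cdots\theta_{\alpha_m}(u). \]
The reduced Euler characteristic is $-\sum_\alpha(-1)^mf_\alpha$, where the empty composition is included. The theorem follows, because the sum of $(-1)^m\theta_{\alpha_1}\cdots\theta_{\alpha_m}$ over the compositions of $r$ is the coefficient of $x^r$ in $\bigl(\sum_{a\ge0}\theta_a(u)x^a\bigr)^{-1}$.
\end{proof}

\begin{example}
For $n=3$ and $q=2$, the terms with $r=0,1,2,3$ of the sum in Theorem \ref{thD} add up to $1$, $-21$, $238$ and $-1056$, respectively. Thus $\abs(\GL_3(\F_2))\sm\{e\}$ is homotopy equivalent to a wedge of $838$ two-dimensional spheres; compare the homology computation in \cite{HLR}.
\end{example}

\section{Appendix}
\label{app}
It remains to supply the case $m=3$ of Proposition \ref{F2}.

\begin{lemma}
\label{GL3}
Let $P=\abs(\GL_3(\F_2))$. Then $\bar P$ is simply connected.
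\end{lemma}

\begin{proof}
We regard the nonzero vectors of $V=\F_2^3$ as the points of the Fano plane. Fix a line $H$ and set $I=G(H,V^*)$. By Lemma \ref{attach} (ii) and the cases $m\le2$ of Proposition \ref{F2}, it suffices to show that the graph $\Delta(\bar I)$ is connected and that its loops are contractible in $\bar P$.

An element of $I$ of length two fixes a unique point $x$, and so lies in the group $G(H,x^\perp)$. If $x\notin H$, then this group is $S_3$, and its two elements of length two lie above all three of its reflections. If $x\in H$, then the group is dihedral of order eight. Its two elements of length two lie above its four noncentral reflections, the central one being the reflection with direction $x$ and fixed line $H$. In both cases we denote the two elements by $y_x$ and $y_x^{-1}$.

For distinct points $x,x'$ on a line $L$, there is exactly one reflection below both $y_x$ and $y_{x'}$. It fixes $L$, and its direction is $L\cap H$ if $L\ne H$ and $x+x'$ if $L=H$. Every reflection of $I$ arises in this way. Hence $\Delta(\bar I)$ is connected, and its fundamental group is normally generated by loops of two kinds:
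\begin{itemize}[leftmargin=*, itemsep=2pt]
\item the $4$-cycles through $y_x$ and $y_x^{-1}$;
\item for each triple of distinct points $x,x',x''$, the loop through $y_x,y_{x'},y_{x''}$ and the reflections joining them.
\end{itemize}

Let $L=\ker\varphi$ be a line other than $H$ and choose $v\in L\sm H$. By Lemma \ref{cone}, for $t=t(v,\varphi)$, any of these loops whose points all lie outside $L$ is contractible in $\bar P$. This disposes of the loops of the first kind.

Consider a triple which meets $H$ but is not equal to $H$. If it is collinear, then its loop passes through a single reflection and is trivial. Otherwise, it is disjoint from the line through $x+x'$ and $x'+x''$. That line is not $H$, so the loop is again contractible.

Finally, suppose that the triple is equal to $H$ or disjoint from $H$. Add a fourth point, outside $H$ in the first case and in $H$ in the second. The other three triples of the resulting set meet $H$ and are not equal to it. Our loop is a product of conjugates of their loops and is therefore contractible.
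\end{proof}

\end{document}
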